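\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Top}{top}
\allowdisplaybreaks

\title{Kashin's Theorem for Row Products of Random Matrices\\ via Gaussian Shelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{row product} (or Khatri--Rao product) of $K$ independent random $d\times n$ matrices. It has $m=d^K$ strongly dependent rows. Rudelson proved that it embeds $\ell_2^n$ into $\ell_1^m$ with constant distortion when $n$ is smaller than $m$ by an iterated logarithm, which left open whether $n$ can be proportional to $m$.

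We show that it can. For fixed $K$ and $\eps>0$, the distortion is bounded for every $n\le(1-\eps)m$, just as for a matrix with independent entries. Hence L1 regression on a row product withstands a constant fraction of adversarial errors. For sign matrices and a large enough constant ratio $m/n$, any fraction below $0.17$ is tolerated, whatever the value of $K$.

Two bounds that inherited the iterated logarithm now become tight up to constants: the number of noisy marginals needed to reconstruct a private attribute, and the size of a sketch that estimates all itemset frequencies.
\end{abstract}

\section{Introduction}

A marginal of a database is a count of the people who have all the attributes in some small set. Marginals are among the most commonly published statistics. If one attribute is secret and the others are public, then each marginal involving the secret is a linear measurement of it, and the measurement vector is an entrywise product of public attribute vectors. Recovering the secret from inaccurate marginals is therefore a robust regression problem.

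For Gaussian measurements, robust regression is well understood. Karmalkar and Price~\cite{KP19} analyze L1 regression by showing that, for all $v$ at once, the $\ell_1$ mass of $Xv$ is divided between its large and small entries as it is for a normal distribution. Their proof takes a union bound over a net, and it needs independent rows. The rows that come from marginals are far from independent, since about $d^K$ of them are generated by $O(d)$ attributes.

In this paper we carry that comparison over to such matrices. Following~\cite{Rud12}, call a random variable $\xi$ \emph{$\delta$-random} if $|\xi|\le1$, $\E\xi=0$ and $\E\xi^2\ge\delta^2$. The case $\delta=1$ is a uniform sign. Let $Z_1,\dots,Z_K$ be $d\times n$ matrices whose entries are all independent and $\delta$-random, not necessarily with the same law. Their row product is the matrix with $m=d^K$ rows given by
\begin{equation}\label{eq:model}
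X=Z_1\odot\cdots\odot Z_K,\qquad X_{(q_1,\dots,q_K),\,i}=\prod_{l=1}^K (Z_l)_{q_l,i}.
\end{equation}

It was conjectured, in connection with the privacy lower bounds of~\cite{KRSU10}, that the extreme singular values of $X$ behave like those of a matrix with independent entries (see the introduction of~\cite{Rud12}). Rudelson~\cite{Rud12} proved this, together with the stronger inequality $\norm{Xv}_1\ge cm\norm{v}_2$ that L1 regression needs, under the condition
\begin{equation}\label{eq:old}
n\le \frac{c\,m}{\log_{(q)}d}.
\end{equation}
Here $\log_{(q)}$ is the $q$-fold logarithm, and the constants depend on $q$. For independent entries, Kashin's theorem~\cite{Kas77,LPRTV05} needs only $n\le(1-\eps)m$. Our main result closes the gap.

\begin{theorem}[Dense Case]\label{thm:dense}
Fix $K\ge2$, $\delta\in(0,1]$ and $\eps\in(0,1)$. There are $c,C>0$, depending only on these parameters, such that whenever $n\le(1-\eps)m$, with probability at least $1-2e^{-cd}$ every $v\in\R^n$ satisfies
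\begin{equation}\label{eq:main}
c\,m\norm{v}_2\le\norm{Xv}_1\le\sqrt m\,\norm{Xv}_2\le C\,m\norm{v}_2 .
\end{equation}
\end{theorem}

In particular, all singular values of $X$ are of order $\sqrt m$. On the way we prove a version for sparse vectors, in which $n$ may be much larger than $m$.

\begin{theorem}[Sparse Case]\label{thm:sparse}
Fix $K\ge2$ and $\delta\in(0,1]$. There are $c,C>0$ such that whenever $1\le k\le n\le\exp(d^{1/4})$ and $k\log^K(en/k)\le cm$, with probability at least $1-2e^{-cd}$ the inequalities~\eqref{eq:main} hold for every $k$-sparse $v$.
\end{theorem}

For sign matrices the proof also gives an explicit tolerance for outliers. Given a unit vector $v$ of any dimension, let $S_v$ be the sum of its entries with independent uniform signs. The contribution to $\E|S_v|$ of the largest $\eta$ fraction of outcomes is
\[
\Top_\eta(v)=\min_{\lambda\ge0}\big(\eta\lambda+\E(|S_v|-\lambda)_+\big).
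\]
Let $\eta_\pm$ be the supremum of the $\eta$ for which $\inf_v\big(\E|S_v|-2\Top_\eta(v)\big)>0$. This is the analogue for independent sign measurements of the Gaussian threshold $0.239$ of~\cite{DMT07,KP19}. It does not depend on $K$, and we will see that $\eta_\pm\ge0.17$.

\begin{theorem}[L1 Regression]\label{thm:reg}
Suppose that either
\begin{enumerate}
\item $n\le(1-\eps)m$, and $\eta>0$ is small enough in terms of $K,\delta,\eps$; or
\item $\delta=1$, $0<\eta<\eta_\pm$, and $n/m$ is small enough in terms of $K,\eta$.
\end{enumerate}
Then with probability at least $1-2e^{-cd}$ the following holds. For every $y=Xw^*+\zeta+e$ with $\norm{\zeta}_0\le\eta m$, every minimizer $\wh w$ of $\norm{y-Xw}_1$ satisfies
\[
\norm{\wh w-w^*}_2\le C\,\norm{e}_1/m .
\]
The constants $c,C$ depend only on the parameters named in the respective case.
\end{theorem}

\paragraph*{Sharpness and consequences.}
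Theorem~\ref{thm:dense} fails at $\eps=0$, because a square matrix is either singular or has a coordinate vector in its range. The failure probability has the right form, because two given columns of a product of sign matrices agree with probability at least $2^{-Kd}$. We treat $K$ as a constant and do not determine the best dependence on $K$, $\delta$ or $\eps$.

In Section~\ref{sec:privacy} we show that $O(n)$ marginals with error $o(\sqrt n)$ reveal almost all of $n$ secret bits, even if a constant fraction of the answers are arbitrary. In Section~\ref{sec:lower} we show that this count is optimal. We also show there that, over a wide range of parameters, sampling is an optimal way to sketch itemset frequencies.

\subsection{Proof outline}

Consider sign matrices, with $n$ a small constant times $m$. As in~\cite{KP19}, the aim is to control the histogram of $Xv$ for all unit $v$. It is enough to control $\frac1m\sum_\omega\varphi((Xv)_\omega)$ for convex Lipschitz functions $\varphi$, such as $|x|$ and $(|x|-\lambda)_+$.

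A direct union bound cannot work. A net has $e^{\Theta(n)}$ points, and a single point can fail with probability $e^{-O(d)}$. The points that fail so easily have a few large entries, which suggests shelling: sort the entries of $v$ by magnitude and cut them into shells of doubling size. In compressed sensing the shells are then recombined by the triangle inequality. That is too wasteful here, since there are about $\log n$ shells and none of them need dominate.

We instead make the Gaussian comparison \emph{inside} the shelling. Let $v^j$ consist of the shells up to the $j$th, let $\tau_j=\norm{v-v^j}_2$, and set
\[
\Psi_j=\frac1m\sum_{\omega}\E_{g\sim N(0,1)}\,\varphi\big((Xv^j)_\omega+\tau_jg\big).
\]
All the smaller entries of $v$ have been replaced by Gaussian noise, so $\Psi_j$ sees them only through the number $\tau_j$. If $v^j$ has $s$ entries, a union bound for the step from $\Psi_{j-1}$ to $\Psi_j$ therefore has only $\exp(O(s\log\frac{en}s))$ cases. The new shell uses fresh columns of $X$, and its entries are $O(1/\sqrt s)$. The central limit theorem shows that the step has mean $O(1/\sqrt s)$, and convex concentration shows that in every case it is within about
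\[
\sqrt{\frac{\log n}{d}}+\sqrt{\frac sm\log^K\frac{en}s}
\]
of its mean. These errors are additive. If the first shell has $s_0$ entries, they sum to $O(s_0^{-1/2}+\sqrt{n/m})+o(1)$, with no logarithm left over.

For $n$ up to $(1-\eps)m$, this argument handles the vectors that are close to $\rho m$-sparse, for a small constant $\rho$. For each remaining vector we show that $Xv$ is anticoncentrated in almost all of its $m$ directions, which is enough for a plain union bound.

\subsection{Related Work}

\paragraph*{Row products.}
Kasiviswanathan, Rudelson, Smith and Ullman~\cite{KRSU10} bounded the smallest singular value of a row product with polylogarithmic losses. The closest work to ours is~\cite{Rud12}. We know of no later improvement on~\eqref{eq:old} for the $\ell_1$ inequality. That paper also proves the upper bound in Theorem~\ref{thm:dense}. From it we take the plan of conditioning on $K-1$ factors, bounding the norms of their column submatrices, and applying Talagrand's inequality to the last factor. It too splits a vector into blocks by magnitude, but its constants deteriorate with the number of blocks. The new ingredient here is the sequence $\Psi_j$, a hybrid in the style of Lindeberg, which allows arbitrarily many blocks.

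\paragraph*{Singular values of random tensors.}
The columns of $X$ are independent simple tensors. For $\ell_2$ alone there are general results on matrices with independent columns~\cite{GLPT17}, and restricted isometry bounds for Khatri--Rao squares~\cite{FJ19}. Bhaskara, Charikar, Moitra and Vijayaraghavan~\cite{BCMV14} give inverse polynomial bounds in a smoothed model. Vershynin~\cite{Ver20} reaches $n=(1-\eps)m$ and lets $K$ grow, with a lower bound on the smallest singular value of constant order rather than $\sqrt m$. An $\ell_2$ bound does not stop $Xv$ from concentrating on a few rows, so these results do not give robustness to outliers.

\paragraph*{L1 regression and uniform histograms.}
Dwork, McSherry and Talwar~\cite{DMT07} found the breakdown point of L1 regression for Gaussian measurements, and also treated independent signs. We follow the analysis of~\cite{KP19}, which separates a deterministic inequality from a uniform estimate of trimmed $\ell_1$ norms. Shelling, as used there, goes back to~\cite{CRT06}. Cherapanamjeri and Nelson~\cite{CN22} prove a uniform estimate for Lipschitz averages for stacks of randomized Hadamard matrices, with polylogarithmic oversampling. The split into nearly sparse and spread vectors in Section~\ref{sec:main}, and the use of characteristic functions for the latter, are standard in random matrix theory (see~\cite{RV09}).

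\paragraph*{Privacy and sketching.}
Reconstruction attacks were introduced by Dinur and Nissim~\cite{DN03} and extended to marginals in~\cite{KRSU10}. De~\cite{De12} combined LP decoding with Rudelson's theorem to allow a constant fraction of arbitrary answers, using about $n\log_{(q)}n$ marginals. Further attacks of this kind appear in~\cite{KRS13}. Liberty, Mitzenmacher, Thaler and Ullman~\cite{LMTU16} built on these results to show that sampling is an optimal sketch for estimating all itemset frequencies, up to an iterated logarithm. The reductions in Sections~\ref{sec:privacy} and~\ref{sec:lower} are adapted from these papers and~\cite{Rud12}. The improvement comes from Theorem~\ref{thm:dense}.

\section{Definitions and notation}

Throughout, $X$ is as in~\eqref{eq:model}. We write $X=B\odot Z$, where $Z=Z_K$ and $B=Z_1\odot\cdots\odot Z_{K-1}$ has $M=m/d$ rows. The columns of $B$ are $B_1,\dots,B_n$. Rows of $X$ are indexed by pairs $\omega=(r,q)\in[M]\times[d]$, so that $Xv$ lists the entries of the matrix $B\diag(v)Z^T$.

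We use $\circ$ for the entrywise product, $v_T$ for the restriction of $v$ to $T$, and $g$ for a standard normal variable independent of everything else. For $1\le s\le n$ let
\[
L_s=\log\frac{en}{s},\qquad \beta_s(A)=\max\{\norm{Av}_2:\ \norm{v}_2=1,\ \norm{v}_0\le s\}.
\]

\begin{definition}
A $d^p\times n$ matrix $A$ with entries in $[-1,1]$ is \emph{$\Lambda$-tame} if, for all $1\le s\le n$,
\[
\beta_s(A)\le\Lambda\big(d^{p/2}+\sqrt{sL_s^{\,p}}\big).
\]
\end{definition}

\begin{definition}
The matrix $X$ is \emph{$(\eta,\gamma)$-robust} if $\norm{(Xv)_{\overline T}}_1-\norm{(Xv)_T}_1\ge\gamma m\norm{v}_2$ for all $v\in\R^n$ and all sets $T$ of at most $\eta m$ rows.
\end{definition}

Next we fix a net and its shells. Given $k\le n$ and $\theta\in(0,1/2]$, let $\cN$ be the set of $k$-sparse vectors in $(\theta/\sqrt n)\Z^n$ of Euclidean norm at most $1$. Rounding a $k$-sparse unit vector $x$ toward zero gives $v\in\cN$ such that $x-v$ is $k$-sparse and $\norm{x-v}_2\le\theta$.

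Given an integer $s_*\ge1$, let $s_j=\min(2^js_*,k)$, and let $J\ge0$ be the first index with $s_J=k$. For $v\in\cN$, let $v^j$ keep the $s_j$ entries of $v$ of largest magnitude, with ties broken by index. Put $v^{-1}=0$ and
\[
a^j=v^j-v^{j-1},\qquad \tau_j=\norm{v-v^j}_2 .
\]
Then $v^J=v$ and $\tau_{j-1}^2=\tau_j^2+\norm{a^j}_2^2$. Moreover
\begin{equation}\label{eq:flat}
\norm{a^j}_\infty\le b_j,\qquad\text{where } b_0=1\text{ and } b_j=s_{j-1}^{-1/2}\le\sqrt{2/s_j}\ \text{ for }j\ge1 .
\end{equation}

The symbol $\lesssim$ hides factors that depend only on $K$ and $\delta$. ``With high probability'' means with probability at least $1-2e^{-cd}$, where $c>0$ depends only on the fixed parameters. Such a claim is vacuous for bounded $d$ once $c$ is small, so we always assume that $d$ is large. The four standard facts we use are stated in Appendix~\ref{app:facts}.

\section{Robustness of row products}\label{sec:robust}

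In this section we assume $n\le\exp(d^{1/4})$. Then $L_s\le2d^{1/4}$ for all $s$, and the number of shells is $J+1\le4d^{1/4}$.

The following lemma says that, for all vectors of the net at once, each shell has nearly its expected effect. It is proved in Appendix~\ref{app:shell}.

\begin{lemma}[Shelling Argument]\label{lem:shell}
Let $p\ge1$ and let $A$ be a fixed $\Lambda$-tame $d^p\times n$ matrix. Let $W$ be a $d\times n$ matrix with independent entries in $[-1,1]$, and let $W'$ be an independent copy of it. Put $Y=A\odot W$ and $Y'=A\odot W'$. Let $F(z,\tau)$ be convex and $1$-Lipschitz in $z\in\R^{d^{p+1}}$ for each $\tau\ge0$. Then for any $u\ge1$, with probability at least $1-e^{-u}$, every $v\in\cN$ satisfies
\[
\sum_{j=0}^J\Big|F(Yv^j,\tau_j)-\E_{W'}F(Yv^{j-1}+Y'a^j,\tau_j)\Big|
\le C'\Big(d^{p/2}\big(\sqrt u+d^{3/8}\big)+\sqrt{kL_k^{\,p+1}}\Big),
\]
where $C'$ depends only on $p,\Lambda,\theta,s_*$.
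\end{lemma}

We first use the lemma to verify its own hypothesis, one factor at a time.

\begin{lemma}\label{lem:tame}
There is $\Lambda\ge1$, depending only on $K$, such that with probability at least $1-Ke^{-d}$ the products $Z_1\odot\cdots\odot Z_p$ are $\Lambda$-tame for all $1\le p\le K$.
\end{lemma}

\begin{proof}
The case $p=1$ is Fact~\ref{fact:norm}. Condition on a tame value of $A=Z_1\odot\cdots\odot Z_p$, and let $Y=A\odot Z_{p+1}$. For each $k\le n$ apply Lemma~\ref{lem:shell} with $\theta=1/2$, $s_*=1$, $u=2d$ and
\[
F(z,\tau)=\big(\norm{z}_2^2+d^{p+1}\tau^2\big)^{1/2}.
\]
The total failure probability is at most $ne^{-2d}\le e^{-d}$. The vector $Y'a^j$ is centered and $\E\norm{Y'a^j}_2^2\le d^{p+1}\norm{a^j}_2^2$. So Jensen's inequality gives $\E F(z+Y'a^j,\tau_j)\le F(z,\tau_{j-1})$ for every $z$. Summing over the shells, every $v\in\cN$ has
\[
\norm{Yv}_2=F(Yv^J,0)\le F(0,\norm{v}_2)+C'\Big(3d^{(p+1)/2}+\sqrt{kL_k^{\,p+1}}\Big).
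\]
Here $F(0,\norm v_2)\le d^{(p+1)/2}$. Rounding gives $\beta_k(Y)\le\max_{v\in\cN}\norm{Yv}_2+\beta_k(Y)/2$, so $Y$ is tame with a larger constant.
\end{proof}

We now apply the same lemma to the Gaussian hybrids from the outline.

\begin{lemma}[Main Lemma]\label{lem:main}
\leavevmode
\begin{enumerate}
\item There are $\kappa,c>0$, depending only on $K,\delta$, such that if $kL_k^K\le cm$, then with high probability $\norm{Xx}_1\ge\kappa m$ for all $k$-sparse unit vectors $x$.
\item Let $\delta=1$ and $\gamma>0$, and let $\varphi:\R\to\R$ be convex and $1$-Lipschitz. There is $c>0$, depending only on $K,\gamma$, such that if $kL_k^K\le cm$, then with high probability all $k$-sparse unit vectors $x$ satisfy
\[
\Big|\frac1m\sum_\omega\varphi((Xx)_\omega)-\E\varphi(S_x)\Big|\le\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the two parts together, with $\varphi=|\cdot|$ in the first. The constants $\theta$ and $s_*$ and the parameter $u$ are chosen at the end. For $\sigma\in\{\delta^K,1\}$ define
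\[
F_\sigma(z,\tau)=\frac1m\sum_\omega\E\varphi(z_\omega+\sigma\tau g).
\]
Then $\sqrt m\,F_\sigma$ is convex and $1$-Lipschitz in $z$. Let $V_l=Z_l\circ Z_l-\E(Z_l\circ Z_l)$. We work on the following events.
\begin{itemize}
\item[(i)] $B$ and $X$ are $\Lambda$-tame (Lemma~\ref{lem:tame}).
\item[(ii)] $\beta_s(V_l)\lesssim\sqrt{d+sL_s}$ for all $s$ and all $l<K$ (Fact~\ref{fact:norm}).
\item[(iii)] For $l<K$, every column of $Z_l$ has squared norm at least $\delta^2d/2$ (Hoeffding's inequality).
\item[(iv)] The conclusion of Lemma~\ref{lem:shell} holds with $A=B$ and $W=Z$, for both functions $\sqrt m\,F_\sigma$.
\end{itemize}
They all hold except with probability $2Ke^{-d}+Kne^{-\delta^4d/2}+2e^{-u}$.

Let $x$ be a $k$-sparse unit vector and let $v\in\cN$ be its rounding. Write $X'=B\odot Z'$, where $Z'$ is an independent copy of $Z$. Expectations of functions of $X'$ are taken with $B$ and $Z$ fixed. For a shell $a=a^j$, the entry $(X'a)_\omega$ at $\omega=(r,q)$ is a sum of independent centered terms bounded by $b_j$. Its standard deviation $\nu_\omega$ satisfies
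\begin{equation}\label{eq:nu}
\delta^2\sum_ia_i^2B_{ri}^2\le\nu_\omega^2\le\norm{a}_2^2 .
\end{equation}

\emph{Variances.} We claim that for $j\ge1$,
\begin{equation}\label{eq:deficit}
\frac1m\sum_\omega\big(\delta^K\norm a_2-\nu_\omega\big)_+\lesssim b_j+d^{-3/8}.
\end{equation}
Assume $a\ne0$, and put $Q=B\circ B$ and $w=a\circ a$. The mean $\overline Q$ of the random matrix $Q$ has all entries at least $\delta^{2K-2}$. For $t>0$ and $y\ge0$ we have $(t-\sqrt y)_+\le(t^2-y)_+/t$. Together with~\eqref{eq:nu} and Cauchy--Schwarz, this bounds the left side of~\eqref{eq:deficit} by a constant times
\[
\frac{\norm{(Q-\overline Q)w}_2}{\sqrt M\,\norm a_2}.
\]
Replace the factors $Z_l\circ Z_l$ of $Q$ by their means one at a time. This writes $Q-\overline Q$ as a sum of $K-1$ row products, the $l$th of which has $V_l$ as a factor. Up to the order of its rows, the $l$th product is a stack of $M/d$ matrices $V_l\diag(f)$ with $\norm f_\infty\le1$. The vector $w$ is $s_j$-sparse and $\norm w_2\le b_j\norm a_2$, so (ii) gives
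\[
\norm{(Q-\overline Q)w}_2\lesssim\sqrt{M/d}\,\sqrt{d+s_jL_{s_j}}\;b_j\norm a_2 .
\]
Since $b_j^2s_j\le2$ and $L_{s_j}\le2d^{1/4}$, the claim follows.

\emph{Shells after the first.} Let $j\ge1$. By Fact~\ref{fact:clt}, replacing each $(X'a)_\omega$ by an independent normal variable of variance $\nu_\omega^2$ changes $\E F_\sigma(z+X'a,\tau_j)$ by $O(b_j)$. For every real $y$, the function $\nu\mapsto\E\varphi(y+\nu g)$ is convex, even and $1$-Lipschitz, and hence nondecreasing for $\nu\ge0$. Variances of independent normals add, so~\eqref{eq:deficit} and~\eqref{eq:nu} give, for every $z$,
\begin{align*}
\E F_{\delta^K}(z+X'a^j,\tau_j)&\ge F_{\delta^K}(z,\tau_{j-1})-C(b_j+d^{-3/8}),\\
\E F_{1}(z+X'a^j,\tau_j)&\le F_{1}(z,\tau_{j-1})+Cb_j .
\end{align*}
These errors sum over $j\ge1$ to $O(s_*^{-1/2}+d^{-1/8})$. We may assume $c\le1$, and then (i) gives $\frac1m\norm{X(x-v)}_1\le\theta\beta_k(X)/\sqrt m\lesssim\theta$. Now take $z=Xv^{j-1}$, sum over $j$, and use (iv) and $\tau_J=0$. We obtain
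\begin{equation}\label{eq:sandwich}
\E F_{\delta^K}(X'v^0,\tau_0)-\Delta\le\frac1m\sum_\omega\varphi((Xx)_\omega)\le\E F_1(X'v^0,\tau_0)+\Delta,
\end{equation}
where
\[
\Delta=C\big(\theta+s_*^{-1/2}+d^{-1/8}\big)+C'\big(\sqrt{u/d}+d^{-1/8}+\sqrt c\,\big).
\]
Here $C$ depends only on $K,\delta$, while $C'$ may also depend on $\theta,s_*$. We can make $\Delta$ smaller than any given positive constant: choose $\theta$ and $s_*$ first, and then take $u=cd$ with $c$ small and $d$ large. With these choices (i)--(iv) hold with high probability.

\emph{The first shell, for part 1.} Let $U_\omega=(X'v^0)_\omega+\delta^K\tau_0g$ and $\lambda=(\delta^2/2)^K$. By (iii), $\norm{B_i}_2^2\ge(\delta^2/2)^{K-1}M$ for all $i$. So~\eqref{eq:nu} gives
\[
\frac1m\sum_\omega\E U_\omega^2\ge\lambda\big(\norm{v^0}_2^2+\tau_0^2\big)=\lambda\norm v_2^2\ge\lambda/4 .
\]
Expanding the fourth power gives $\E U_\omega^4\le3\norm v_2^4\le3$. By H\"older's inequality, $\E|U_\omega|\ge(\E U_\omega^2)^{3/2}/\sqrt3$. Averaging over $\omega$ and using convexity,
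\[
\E F_{\delta^K}(X'v^0,\tau_0)=\frac1m\sum_\omega\E|U_\omega|\ge\lambda^{3/2}/14 .
\]
Take $\kappa=\lambda^{3/2}/28$ and make $\Delta\le\kappa$ in~\eqref{eq:sandwich}.

\emph{The first shell, for part 2.} Now $B$ is a sign matrix, so each $(X'v^0)_\omega$ is distributed as the random signed sum $S_{v^0}$. Both expectations in~\eqref{eq:sandwich} equal $\E\varphi(S_{v^0}+\tau_0g)$. The entries of $v-v^0$ are at most $s_*^{-1/2}$ in magnitude, so by Fact~\ref{fact:clt} this is within $O(s_*^{-1/2})$ of $\E\varphi(S_v)$. That in turn is within $\theta$ of $\E\varphi(S_x)$. Choose the constants so that these errors and $\Delta$ total at most $\gamma$.
\end{proof}

Theorem~\ref{thm:sparse} follows. The lower bound is part 1 of Lemma~\ref{lem:main}, the middle inequality is Cauchy--Schwarz, and the upper bound is Lemma~\ref{lem:tame}.

\section{Proof of main theorem}\label{sec:main}

In this section $m/3\le n\le m$, so $n\le\exp(d^{1/4})$ for large $d$. Fix constants $\alpha,\rho,\eps\in(0,1)$. Call a vector $a$ \emph{spread} if
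\[
\alpha\le\norm a_2\le1\qquad\text{and}\qquad\norm a_\infty^2\le\frac1{\rho m}.
\]
We first show that, for every spread $a$, the matrix $B\diag(a)$ has very few small singular values.

\begin{lemma}\label{lem:eigen}
Let $\lambda_0=\delta^{2K}\alpha^2/2$. For large $d$, with probability at least $1-e^{-d}$ the following holds for every spread $a$. The matrix $\Sigma_a=\sum_ia_i^2B_iB_i^T$ has at most $\eps M/2$ eigenvalues below $\lambda_0$.
\end{lemma}

\begin{proof}
Let $H$ be the $M^2\times n$ matrix with independent columns $H_i=B_i\otimes B_i-\E(B_i\otimes B_i)$. We bound its operator norm.

Let $z\in\R^d$ be a column of one of the factors. The mean $\mu$ of $z\otimes z$ has $\norm\mu_2^2\le d$. Its covariance $\Gamma$ has norm at most $2$, because for any $d\times d$ matrix $A$,
\[
\operatorname{Var}(z^TAz)=\sum_qA_{qq}^2\operatorname{Var}(z_q^2)+\sum_{q<q'}(A_{qq'}+A_{q'q})^2\,\E z_q^2\,\E z_{q'}^2\le2\norm A_F^2 .
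\]
Up to the order of coordinates, $B_i\otimes B_i$ is a tensor product of $K-1$ independent vectors of this type. Hence
\[
\norm{\E H_iH_i^T}=\Big\|\bigotimes_{l<K}(\mu_l\mu_l^T+\Gamma_l)-\bigotimes_{l<K}\mu_l\mu_l^T\Big\|\le(d+2)^{K-1}-d^{K-1}\lesssim M/d .
\]
Also $\norm{H_i}_2^2\le4M^2$. Put $\gamma=\eps\rho\lambda_0^2/2$. Fact~\ref{fact:chernoff}, applied to $\sum_iH_iH_i^T$, gives for large $d$
\[
\Pr\big(\norm H^2\ge\gamma mM\big)\le M^2\Big(\frac{C}{\gamma d}\Big)^{\gamma d/4}\le e^{-d}.
\]

Suppose $\norm H^2\le\gamma mM$ and let $a$ be spread. Each $\E B_iB_i^T$ is diagonal with diagonal entries at least $\delta^{2K}$, so $\overline\Sigma_a=\sum_ia_i^2\,\E B_iB_i^T\succeq2\lambda_0I$. Moreover
\[
\norm{\Sigma_a-\overline\Sigma_a}_F^2=\norm{H(a\circ a)}_2^2\le\gamma mM\norm a_\infty^2\norm a_2^2\le\gamma M/\rho .
\]
In an orthonormal eigenbasis of $\Sigma_a$, each eigenvalue below $\lambda_0$ gives a diagonal entry of $\overline\Sigma_a-\Sigma_a$ that exceeds $\lambda_0$. So there are at most $\gamma M/(\rho\lambda_0^2)=\eps M/2$ such eigenvalues.
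\end{proof}

This yields a small ball estimate with almost the full exponent $m$. It is important that the constant $C_1$ below does not depend on $t$.

\begin{lemma}\label{lem:ball}
There is $C_1$, depending only on $K,\delta,\alpha$, with the following property. Let $t\in(0,1)$, and let $d$ be large in terms of $t$ and the fixed parameters. Fix a $\Lambda$-tame $B$ that satisfies the conclusion of Lemma~\ref{lem:eigen}. If some restriction $a=v_T$ of $v\in\R^n$ is spread, then for every $y\in\R^m$,
\[
\Pr_Z\big(\norm{Xv-y}_2\le t\sqrt m\big)\le C_1^m\,t^{(1-\eps/2)m}.
\]
\end{lemma}

\begin{proof}
The probability is at most $e^{m/2}\,\E\exp(-\norm{Xv-y}_2^2/2t^2)$. Write the Gaussian kernel as a characteristic function and use the independence of the entries of $Z$. With $G\sim N(0,I_M)$, this bounds the probability by
\begin{equation}\label{eq:fourier}
e^{m/2}\prod_{q=1}^d\ \E_G\prod_{i=1}^n\big|\E_Z\exp(\mathrm i\,x_iZ_{qi})\big|,\qquad x_i=\frac{a_i\langle B_i,G\rangle}{t}.
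\end{equation}
Here the factors with $i\notin T$ have been bounded by $1$. For a $\delta$-random $\xi$ and $|x|\le1$, Taylor's theorem gives
\begin{equation}\label{eq:cf}
|\E e^{\mathrm ix\xi}|\le1-\tfrac12x^2\E\xi^2+\tfrac16|x|^3\E|\xi|^3\le e^{-\delta^2x^2/3}.
\end{equation}

We next show that the set $I=\{i:|x_i|>1\}$, where~\eqref{eq:cf} does not apply, can be ignored. Choose $R=R(t)\ge1$ such that $\Pr(\norm G_2^2>RM)\le t^M$ for all $M$. Suppose that $\norm G_2^2\le RM$. Tameness gives $\norm B\le2\Lambda\sqrt m$, so
\[
|I|\le\sum_ix_i^2\le\frac{\norm B^2\norm G_2^2}{\rho mt^2}\le s:=\Big\lceil\frac{4\Lambda^2RM}{\rho t^2}\Big\rceil .
\]
For large $d$ we have $M\le s\le n$, and so $L_s\le\log(ed)$. Using tameness again,
\[
\sum_{i\in I}x_i^2\le\frac{\beta_s(B)^2}{\rho mt^2}\norm G_2^2\le\frac{2\Lambda^2\big(M+s\log^{K-1}(ed)\big)}{\rho t^2\,Md}\norm G_2^2\le\frac12\norm G_2^2
\]
once $d$ is large in terms of $t$.

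We have $\sum_ix_i^2=G^T\Sigma_aG/t^2$. Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues of $\Sigma_a$. Applying~\eqref{eq:cf} outside $I$, each expectation over $G$ in~\eqref{eq:fourier} is at most
\[
t^M+\E\exp\Big(\frac{\norm G_2^2}4-\frac{\delta^2\,G^T\Sigma_aG}{3t^2}\Big)=t^M+\prod_{j=1}^M\Big(\frac12+\frac{2\delta^2\lambda_j}{3t^2}\Big)^{-1/2}.
\]
Every factor of the last product is at most $\sqrt2$. By Lemma~\ref{lem:eigen}, at least $(1-\eps/2)M$ of them are at most $2t/(\delta\sqrt{\lambda_0})$. So the right side is at most $C^Mt^{(1-\eps/2)M}$, with $C$ depending only on $\delta$ and $\lambda_0$. Multiplying over the $d$ values of $q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume $\eps\le1/2$ and, by appending independent columns, $n=\lfloor(1-\eps)m\rfloor$. Choose a constant $\rho>0$ so small that $k=\lceil\rho m\rceil$ satisfies $k\le n$ and the hypothesis of part 1 of Lemma~\ref{lem:main}. This is possible because $kL_k^K\le2\rho\log^K(e/\rho)\,m$ for large $d$. Put $\alpha=\min(1/2,\kappa/(8\Lambda))$.

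With high probability, the conclusions of Lemma~\ref{lem:tame}, part 1 of Lemma~\ref{lem:main}, and Lemma~\ref{lem:eigen} all hold. In particular $\norm X\le2\Lambda\sqrt m$. This gives the upper bounds in~\eqref{eq:main}, and
\begin{equation}\label{eq:upper}
\norm{Xx}_1\le2\Lambda m\norm x_2\qquad\text{for all }x .
\end{equation}

For a unit vector $x$, let $x'$ be $x$ with its $k$ entries of largest magnitude set to zero. If $\norm{x'}_2\le\alpha$, then
\[
\norm{Xx}_1\ge\norm{X(x-x')}_1-\norm{Xx'}_1\ge\kappa m/2-2\Lambda\alpha m\ge\kappa m/4 .
\]

Let $\mathcal U$ be the set of the remaining unit vectors. For $x\in\mathcal U$ the restriction $x'$ is spread, since $\norm{x'}_\infty^2\le1/k$. For a constant $t\in(0,1)$ to be chosen, fix a $t$-net of $\mathcal U$ that lies in $\mathcal U$ and has at most $(3/t)^n$ points.

Suppose that some $x\in\mathcal U$ has $\norm{Xx}_1\le tm$. By~\eqref{eq:upper}, some net point $v$ has $\norm{Xv}_1\le3\Lambda tm$. Rounding toward zero, $Xv$ is within Euclidean distance $t\sqrt m$ of a point $y\in t\Z^m$ with $\norm y_1\le3\Lambda tm$. The number of such $y$ is at most
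\[
2^m\binom{\lfloor3\Lambda m\rfloor+m}{m}\le(8e\Lambda)^m .
\]
By Lemma~\ref{lem:ball}, for every $B$ satisfying its hypotheses, the probability over $Z$ that such a pair $(v,y)$ exists is at most
\[
(3/t)^{(1-\eps)m}\,(8e\Lambda)^m\,C_1^m\,t^{(1-\eps/2)m}\le\big(24e\Lambda C_1\,t^{\eps/2}\big)^m .
\]
Choose $t$ to make this at most $e^{-m}$. Then with high probability $\norm{Xx}_1\ge\min(\kappa/4,t)\,m$ for every unit vector $x$.
\end{proof}

\section{L1 regression and reconstruction from marginals}\label{sec:privacy}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We start with the deterministic step of~\cite{KP19}. Let $v=\wh w-w^*$ and let $T$ be the support of $\zeta$. Apply the triangle inequality separately on $\overline T$ and on $T$ to get
\[
0\ge\norm{y-X\wh w}_1-\norm{y-Xw^*}_1\ge\norm{(Xv)_{\overline T}}_1-2\norm e_1-\norm{(Xv)_T}_1 .
\]
If $X$ is $(\eta,\gamma)$-robust, it follows that $\norm v_2\le2\norm e_1/(\gamma m)$. So we only need robustness with a constant $\gamma$.

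In the first case, \eqref{eq:main} gives $\norm{(Xv)_T}_1\le\sqrt{\eta m}\,\norm{Xv}_2\le C\sqrt\eta\,m\norm v_2$. Hence $X$ is $(\eta,c/2)$-robust for $\eta\le(c/4C)^2$.

In the second case, define $\gamma>0$ by $6\gamma=\inf_v(\E|S_v|-2\Top_\eta(v))$. Apply part 2 of Lemma~\ref{lem:main} with $k=n$ to the functions $(|x|-\lambda)_+$, where $\lambda$ runs over the multiples of $\gamma$ in $[0,1/\eta]$. For such $\lambda$, every unit $v$ and every $|T|\le\eta m$ satisfy
\[
\frac1m\norm{(Xv)_T}_1\le\eta\lambda+\frac1m\sum_\omega\big(|(Xv)_\omega|-\lambda\big)_+\le\eta\lambda+\E(|S_v|-\lambda)_++\gamma .
\]
The right side is $1$-Lipschitz in $\lambda$. Its minimum over $\lambda\ge0$ is attained in $[0,1/\eta]$, because $\E|S_v|\le1$. Thus $\norm{(Xv)_T}_1\le m(\Top_\eta(v)+2\gamma)$. The case $\lambda=0$ of the lemma gives $\norm{Xv}_1\ge m(\E|S_v|-\gamma)$. Therefore $\norm{Xv}_1-2\norm{(Xv)_T}_1\ge\gamma m$, as required.
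\end{proof}

To see that $\eta_\pm\ge0.17$, recall that $\E|S_v|\ge1/\sqrt2$ for unit $v$~\cite{Sza76}. H\"older's inequality and $\E S_v^4\le3$ give $\Top_\eta(v)\le3^{1/4}\eta^{3/4}$, and $2\cdot3^{1/4}\cdot0.17^{3/4}<0.7<1/\sqrt2$.

We turn to privacy. Let $P\in\{0,1\}^{D\times n}$ record $D$ public attributes of $n$ people, and let $w^*\in\{0,1\}^n$ record a secret attribute. For a set $A$ of $K$ public attributes, the corresponding $(K+1)$-way marginal is
\[
N_A(w^*)=\sum_{i=1}^nw_i^*\prod_{a\in A}P_{ai}.
\]

\begin{theorem}\label{thm:privacy}
For each $K\ge2$ there are $c,C>0$ with the following property. Let $D^K\ge Cn$ and let $P$ be uniformly random. With probability at least $1-2e^{-cD}$, the following holds for all $w^*$ and all $\alpha>0$. Given $P$ and estimates of the $\binom DK$ marginals, all but a $c$ fraction of which have error at most $\alpha\sqrt n$, one linear program followed by rounding recovers all but $C\alpha^2n$ bits of $w^*$.
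\end{theorem}

\begin{proof}
Let $d=\lfloor D/2K\rfloor$, and form $K$ groups of $d$ pairs of attributes, with all pairs disjoint. Let row $q$ of $Z_l$ be the difference of the two rows of $P$ in the $q$th pair of group $l$. The entries are independent and $2^{-1/2}$-random. For large $C$ we have $m=d^K\ge(D/4K)^K\ge2n$.

Expanding the product of the differences writes each entry of $Xw^*$ as a signed sum of $2^K$ marginals. No marginal is used twice. Form the same signed sums from the estimates, and call the result $y$. At most $cD^K\le c(4K)^Km$ entries of $y$ involve a bad estimate, and the others have error at most $2^K\alpha\sqrt n$. For small $c$, the first case of Theorem~\ref{thm:reg} gives $\norm{\wh w-w^*}_2\lesssim\alpha\sqrt n$. Rounding $\wh w$ gets at most $4\norm{\wh w-w^*}_2^2$ bits wrong.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first check that the condition $D^K\ge Cn$ in Theorem~\ref{thm:privacy} has the right order. Fix $\alpha\in(0,1)$, take $w^*$ uniform, and release each marginal rounded to the nearest multiple of $\alpha\sqrt n$. Given $P$, a marginal has variance at most $n/4$, so its rounded value has entropy $O(\log(2/\alpha))$. If $D^K=o(n)$, the release carries $o(n)$ bits of information about $w^*$. By Fano's inequality, every attack then gets $(1/2-o(1))n$ bits wrong in expectation.

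Our second lower bound concerns sketches of a database with $D$ binary attributes. The \emph{frequency} of a set of attributes is the fraction of people who have all of them. A \emph{$(k,\alpha)$-sketch} is a randomized summary from which, with probability at least $2/3$, the frequencies of all $k$-sets can be estimated simultaneously to within $\alpha$. A random sample of the people is such a sketch, and it takes $O(Dk\log(D/k)/\alpha^2)$ bits for $k\le D/2$. The lower bound of~\cite{LMTU16} falls short of this by an iterated logarithm of $1/\alpha$. We remove that factor.

\begin{theorem}
For each $K\ge2$ there is $c>0$ with the following property. If $D\ge1/c$, $K+2\le k\le D/6$ and $D^{-K/2}\le\alpha\le c$, then every $(k,\alpha)$-sketch needs at least $c\,Dk\log(D/k)/\alpha^2$ bits in the worst case.
\end{theorem}

\begin{proof}
Let $d=\lfloor D/6K\rfloor$ and $n=\lfloor c_0/\alpha^2\rfloor$, for a small constant $c_0$. If $c$ is small in terms of $c_0$, then $1\le n\le d^K/2$. By Theorem~\ref{thm:dense} we can fix $P\in\{0,1\}^{2Kd\times n}$ such that the matrix $X$ built from it in the proof of Theorem~\ref{thm:privacy} satisfies $\norm{Xv}_1\ge c_1m\norm v_2$ for all $v$. Here $c_1$ depends only on $K$.

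Put $h=k-K-1$ and $b=\lfloor\log_2(D/3h)\rfloor$, so that $hb\gtrsim k\log(D/k)$. Our databases have $hb$ groups of $n$ people, indexed by $[h]\times[b]$, and three kinds of attributes.
\begin{itemize}
\item There are $2Kd\le D/3$ public attributes, which are given by $P$ in every group.
\item There are $h2^b\le D/3$ selectors $(j,R)$, with $j\in[h]$ and $R\subseteq[b]$. This selector is $0$ on the groups $(j,l)$ with $l\notin R$, and $1$ on all other groups. Any set of groups is picked out by taking one selector for each $j$.
\item There are $\lfloor D/3\rfloor$ secret attributes, which hold $N=\lfloor D/3\rfloor hbn$ arbitrary bits.
\end{itemize}
Any remaining attributes are zero.

Suppose that two such databases have all frequencies of $k$-sets within $2\alpha$ of each other. Fix a secret attribute, and let $v_f\in\{0,\pm1\}^n$ be the difference between its two values on group $f$. Consider the $k$-sets made of this secret, $h$ selectors and $K$ public attributes. They show that for every row $\omega$ and every set $\mathcal G$ of groups,
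\[
\Big|\sum_{f\in\mathcal G}(Xv_f)_\omega\Big|\le2^{K+1}\alpha\,hbn .
\]
Separating the positive and negative terms gives $\sum_f|(Xv_f)_\omega|\le2^{K+2}\alpha\,hbn$. Now average over $\omega$ and use $\norm{v_f}_0\le\sqrt n\norm{v_f}_2$:
\[
\sum_f\norm{v_f}_0\le\frac{\sqrt n}{c_1m}\sum_f\norm{Xv_f}_1\le\frac{2^{K+2}\sqrt{c_0}}{c_1}\,hbn\le\frac{hbn}4
\]
for small $c_0$. So the two databases differ in at most $N/4$ secret bits.

By averaging, we can fix all random choices so that the sketch succeeds on at least $\frac23\cdot2^N$ of these databases. Those among them that share a summary lie in a Hamming ball of radius $N/4$, which has at most $2^{0.82N}$ points. So some summary has at least $0.18N-O(1)$ bits, and $N\gtrsim Dk\log(D/k)/\alpha^2$.
\end{proof}

\section*{Appendix}
\appendix

\section{Facts from probability}\label{app:facts}

In this appendix $C$ is an absolute constant.

\begin{fact}[Convex concentration~\cite{Tal96}]\label{fact:tal}
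Let $W$ be a vector with independent entries in $[-1,1]$, and let $f$ be convex and $\lambda$-Lipschitz for the Euclidean norm. For $u\ge1$,
\[
\Pr\big(|f(W)-\E f(W)|>C\lambda\sqrt u\big)\le e^{-u}.
\]
\end{fact}

\begin{fact}[Mean central limit theorem~\cite{Gol10}]\label{fact:clt}
Let $\xi_i$ be independent and centered, with $|\xi_i|\le b$ and $\sum_i\E\xi_i^2=\nu^2$. For every $1$-Lipschitz $\varphi$,
\[
\Big|\E\varphi\Big(\sum_i\xi_i\Big)-\E\varphi(\nu g)\Big|\le Cb .
\]
\end{fact}

The usual form of this bound is $C\sum_i\E|\xi_i|^3/\nu^2$, which is at most $Cb$. The case $\nu=0$ is trivial.

\begin{fact}[Matrix Chernoff bound~\cite{Tro12}]\label{fact:chernoff}
Let $A_i$ be independent positive semidefinite $N\times N$ matrices with $\norm{A_i}\le R$ and $\norm{\sum_i\E A_i}\le\mu$. For $u\ge e\mu$,
\[
\Pr\Big(\Big\|\sum_iA_i\Big\|\ge u\Big)\le N(e\mu/u)^{u/R}.
\]
\end{fact}

\begin{fact}\label{fact:norm}
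Let $W$ be a $d\times n$ matrix with independent centered entries in $[-1,1]$. With probability at least $1-e^{-d}$, we have $\beta_s(W)\le C\sqrt{d+sL_s}$ for all $1\le s\le n$.
\end{fact}

\begin{proof}
By~\cite[Theorem 4.4.5]{Ver18}, a fixed $d\times s$ submatrix has norm at most $C(\sqrt d+\sqrt s+t)$ except with probability $2e^{-t^2}$. Take $t^2=d+3sL_s$. There are at most $e^{sL_s}$ such submatrices, and $2\sum_{s\ge1}e^{-2s}<1$.
\end{proof}

\section{Shelling argument}\label{app:shell}

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
Fix $j$ and write $s=s_j$. The $j$th term of the sum depends on $v$ only through $(v^j,\tau_j)$, since $v^j$ determines $v^{j-1}$ and $a^j$. We count these pairs.

The vector $(\sqrt n/\theta)v^j$ has integer entries, is $s$-sparse, and has $\ell_1$ norm at most $\sqrt{sn}/\theta$. So the number of choices for $v^j$ is at most
\[
\binom ns2^s\binom{\lfloor\sqrt{sn}/\theta\rfloor+s}{s}\le\Big(\frac{en}s\Big)^s\Big(\frac{4e}{\theta}\sqrt{\frac ns}\Big)^s .
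\]
The number $n\tau_j^2/\theta^2$ is an integer between $0$ and $n/\theta^2$, and $n\le e^{sL_s}$. Hence there are at most $\exp(C_\theta sL_s)$ pairs, where $C_\theta$ depends only on $\theta$.

Fix one pair, and condition on the columns of $W$ outside the support of $a^j$. This fixes $Yv^{j-1}$ and leaves $Ya^j$ with the same law as $Y'a^j$. The vector $Ya^j$ lists the entries of $A\diag(a^j)W^T$, so it is a linear function of the remaining entries of $W$. By~\eqref{eq:flat}, the norm of this linear map is at most
\[
\norm{A\diag(a^j)}\le b_j\beta_s(A).
\]
Thus $F(Yv^j,\tau_j)$ is a convex, $b_j\beta_s(A)$-Lipschitz function of those entries. Its conditional mean is $\E_{W'}F(Yv^{j-1}+Y'a^j,\tau_j)$.

Apply Fact~\ref{fact:tal} with $u+(C_\theta+1)sL_s$ in place of $u$, and take a union bound over the pairs and over $j$. The failure probability is at most $e^{-u}\sum_je^{-s_j}\le e^{-u}$. Outside the failure event, for every $v\in\cN$ the $j$th term is at most a constant times
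\[
E_j=b_j\,\beta_{s_j}(A)\sqrt{s_jL_{s_j}+u}.
\]

It remains to sum the $E_j$. From here on, constants may depend on $p,\Lambda,\theta,s_*$. The entries of $A$ are bounded by $1$, so $\beta_{s_0}(A)\le\sqrt{s_*d^p}$ and $E_0=O\big(d^{p/2}(d^{1/8}+\sqrt u)\big)$. For $j\ge1$ and $s=s_j$, tameness and~\eqref{eq:flat} give
\[
E_j=O\Big(d^{p/2}\sqrt{L_s}+d^{p/2}\sqrt{u/s}+\sqrt u\,L_s^{p/2}+\sqrt{sL_s^{\,p+1}}\Big).
\]
There are $O(d^{1/4})$ shells, and $L_s\le2d^{1/4}$. So the first terms sum to $O(d^{p/2+3/8})$. The second terms sum to $O(d^{p/2}\sqrt u)$, by comparison with a geometric series. The third terms sum to $O(\sqrt u\,d^{p/8+1/4})$, which is $O(d^{p/2}\sqrt u)$ because $p\ge1$.

For the fourth terms, note that $2^{-i}k\le s_{J-i}\le2^{1-i}k$ for $0\le i\le J$. Hence $L_{s_{J-i}}\le(1+i)L_k$, and these terms sum to at most
\[
\sqrt{kL_k^{\,p+1}}\ \sum_{i\ge0}2^{(1-i)/2}(1+i)^{(p+1)/2}=O\Big(\sqrt{kL_k^{\,p+1}}\Big).
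\]
Adding these bounds proves the lemma.
\end{proof}

\end{document}
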